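\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Depth two and the sum of the group elements]{Depth Two, Normality and the Sum of the Group Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subgroup $H$ of a finite group $G$ is normal if the extension $\C G \,|\, \C H$ has depth two, by a theorem of Kadison and K\"ulshammer. We prove this by one substitution in one identity. If $s$ is the sum of the elements of $G$ and $h \in H$, then $hms = ms$ for all $m$ in the group algebra. Depth two carries this identity over to the tensor-square, where it says that $hgH = gH$. The proof uses no characters, no change of rings and no splitting map. It is valid over every nonzero commutative ring, and it requires only that the tensor-square be a subquotient of a power of the group algebra.
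\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

Depth two came to ring theory from the study of subfactors \cite{KN,KS}, and it plays the part of normality in noncommutative Galois theory. For finite groups the analogy is exact: Kadison and K\"ulshammer showed that if $\C G \,|\, \C H$ has depth two, then $H$ is normal in $G$ \cite[Theorem 3.1]{KK}. They convert depth two into inequalities between multiplicities of characters, and then apply Frobenius reciprocity and Mackey's formula.

Several other proofs are known. Burciu gave a character-theoretic one for semisimple Hopf algebras \cite{Bu}. Burciu, Kadison and K\"ulshammer went through Rieffel's notion of normal subring \cite[Section 4]{BKK}. The simplest we know of is due to Boltje and K\"ulshammer \cite{BK}, in the form recorded in \cite[Section 1.2]{K1}. They tensor the depth two condition with the trivial module and compare annihilators of the resulting modules.

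In Section~2 we show that the passage to new modules can be omitted: normality can be read off from one element of the tensor-square itself. We then compare the two arguments step by step. The device of testing a bimodule embedding against an integral appears in \cite[Corollary 3.3]{K2}, where it is credited to C.~Young and is used to rule out proper H-separable Hopf subalgebras. Our proof may be seen as an elementary form of that device, applied to depth two. In Section~3 we note what the same identity gives for towers of groups and for Hopf subalgebras.

A ring extension $A \,|\, B$ is \textit{left D2} if, for some positive integer $n$,
\begin{equation}
\label{eq:D2}
A \ot_B A \oplus * \cong A^n
\end{equation}
as $B$-$A$-bimodules. It is \textit{right D2} if (\ref{eq:D2}) holds as $A$-$B$-bimodules, and it has \textit{depth two} if it is both. A \textit{subquotient} of a bimodule is a quotient of a sub-bimodule.

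Except in the last subsection, $k$ is a nonzero commutative ring, $H$ is a subgroup of a finite group $G$, and
$$A = kG, \qquad B = kH, \qquad s = \sum_{x \in G} x \in A.$$
The case $k = \C$ is that of \cite{KK}. Representatives $g_1, \ldots, g_q$ of the left cosets of $H$ form a basis of the right $B$-module $A$. Hence
\begin{equation}
\label{eq:cosets}
A \ot_B A = (g_1 \ot A) \oplus \cdots \oplus (g_q \ot A),
\end{equation}
and each map $a \mapsto g_i \ot a$ is injective. Since $g_ih \ot a = g_i \ot ha$ for $h \in H$, a tensor $x \ot a$ with $x \in G$ and $a \neq 0$ is a nonzero element of the summand belonging to the coset $xH$.

\section{Depth two subgroups are normal}

We begin with the known easy direction \cite{KS,KK}. If $H$ is normal in $G$, then for $b \in B$ and $a \in A$,
\begin{equation}
\label{eq:easy}
bg_i \ot g_i^{-1}a = g_i(g_i^{-1}bg_i) \ot g_i^{-1}a = g_i \ot g_i^{-1}ba .
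\end{equation}
So $a \mapsto g_i \ot g_i^{-1}a$ is a $B$-$A$-isomorphism from $A$ onto $g_i \ot A$, and $A \ot_B A \cong A^q$ by (\ref{eq:cosets}). Right cosets give the same conclusion for $A$-$B$-bimodules.

The converse is the main theorem. We assume only the left half of depth two.

\begin{theorem}
\label{th:main}
If $kG \,|\, kH$ is left D2, then $H$ is normal in $G$.
\end{theorem}

\begin{proof}
Let $h \in H$ and $g \in G$. Since $xs = s$ for every $x \in G$, the identity
\begin{equation}
\label{eq:law}
hms = ms
\end{equation}
holds for all $m \in A$. It therefore holds for all $m \in A^n$, and so for all $m \in A \ot_B A$ by (\ref{eq:D2}). Taking $m = g \ot 1$ gives
$$hg \ot s = g \ot s .$$
The two sides are nonzero and lie in the summands of (\ref{eq:cosets}) belonging to $hgH$ and $gH$. Hence $hgH = gH$, that is, $g^{-1}hg \in H$.
\end{proof}

For a right D2 extension, use instead the identity $smh = sm$ with $m = 1 \ot g$, and right cosets. This gives $Hgh = Hg$.

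\begin{example}
\begin{sl}
In \cite{KK} the pair $S_2 \leq S_3$ is shown not to be D2 by means of its induction-restriction table. The proof above supplies an explicit obstruction, the same for every $k$. Let $h = (12)$ and $g = (13)$, so that $g^{-1}hg = (23) \notin S_2$. Then $w = (hg - g) \ot s$ is nonzero, although every $B$-$A$-homomorphism $f: A \ot_B A \to A$ satisfies $f(w) = (h-1)f(g \ot 1)s = 0$.
\end{sl}
\end{example}

The proof never uses a complement in (\ref{eq:D2}), nor the finiteness of $n$. We summarize both directions accordingly.

\begin{cor}
\label{cor:equiv}
The following are equivalent, and remain so with $A$-$B$-bimodules and right D2 in place of $B$-$A$-bimodules and left D2:
\begin{enumerate}
\item $H$ is normal in $G$;
\item $A \ot_B A \cong A^{[G:H]}$ as $B$-$A$-bimodules;
\item $A \,|\, B$ is left D2;
\item the $B$-$A$-bimodule $A \ot_B A$ is a subquotient of a direct product of copies of $A$.
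\end{enumerate}
In particular, $\C G \,|\, \C H$ has depth two if and only if $H$ is normal in $G$.
\end{cor}

\begin{proof}
We showed (1) $\Rightarrow$ (2) above, and (2) $\Rightarrow$ (3) $\Rightarrow$ (4) is trivial. The identity (\ref{eq:law}) passes to products, sub-bimodules and quotients, so the proof of Theorem~\ref{th:main} gives (4) $\Rightarrow$ (1). The other side is symmetric.
\end{proof}

\subsection*{Comparison with the argument of Boltje and K\"ulshammer}
Let $B^+$ denote the augmentation ideal of $B$. Their argument, applied to a right D2 subgroup, has four steps:
\begin{enumerate}
\item[(a)] apply the functor $k \ot_A -$ to (\ref{eq:D2}), using that it preserves direct summands;
\item[(b)] identify $k \ot_A A^n$ with $k^n$, and $k \ot_A (A \ot_B A)$ with $A/B^+A$, as right $B$-modules;
\item[(c)] note that whatever annihilates a module annihilates its summands, so that $B^+$ annihilates $A/B^+A$;
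\item[(d)] use the coset decomposition of $A$ to identify $A/B^+A$ with the permutation module on $H \backslash G$, and conclude that $H$ fixes every coset.
\end{enumerate}
The proof of Theorem~\ref{th:main} keeps the principle in (c) and the coset decomposition in (d). It applies them directly to the two bimodules in the definition of depth two. The functor, the auxiliary modules and the three identifications are all replaced by the equation $xs = s$. This is also why subquotients are allowed in Corollary~\ref{cor:equiv}: the functor $k \ot_A -$ is not left exact in general, whereas an identity is always inherited by sub-bimodules.

The earlier argument is already short, so the saving is necessarily a modest one. Both proofs, like the original in \cite{KK}, rest on the trivial representation of $G$, which here is the line $ks$. The earlier argument has the advantage of applying to all augmented algebras, while ours needs the element $s$, and so needs $G$ to be finite.

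\section{Towers of groups and Hopf subalgebras}

\subsection*{Depth three towers}
We did not use that $h$ lies in $H$, only that the bimodule structures include its action on the left. Replacing $H$ in this role by any subgroup $K$ yields the characterization of depth three towers $G \geq H \geq K$ that Burciu and Kadison obtained for semisimple group algebras \cite[Theorem 1.1]{BuK}.

\begin{cor}
Let $K$ be a subgroup of $G$. Then (\ref{eq:D2}) holds as $kK$-$A$-bimodules for some $n$ if and only if $K \subseteq gHg^{-1}$ for all $g \in G$.
\end{cor}

\begin{proof}
($\Rightarrow$) Take $h \in K$ in the proof of Theorem~\ref{th:main}.

($\Leftarrow$) Eq.~(\ref{eq:easy}) holds for all $b \in kK$, so each summand in (\ref{eq:cosets}) is isomorphic to $A$ as a $kK$-$A$-bimodule.
\end{proof}

\subsection*{Hopf subalgebras}
Now let $A$ be a finite-dimensional Hopf algebra over a field $k$, with counit $\eps$, antipode $S$ and coproduct $x \mapsto x_{(1)} \ot x_{(2)}$. Let $B$ be a Hopf subalgebra and $B^+ = B \cap \ker \eps$. Whether depth two forces $B$ to be normal was asked in \cite{KK} and answered affirmatively in \cite{BK}. Here our identity does not shorten the known proof, but it again weakens the hypothesis.

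We use two standard facts. First, $S$ is bijective and there is a nonzero $s \in A$ with $as = \eps(a)s$ for all $a \in A$ \cite[2.1.3]{Mo}. Second, $B$ is normal in $A$ if and only if $AB^+ = B^+A$ \cite[Section 3.4]{Mo}.

\begin{prop}
If the $B$-$A$-bimodule $A \ot_B A$ is a subquotient of a direct product of copies of $A$, then $B$ is a normal Hopf subalgebra of $A$.
\end{prop}

\begin{proof}
Let $b \in B^+$. The identity $bms = 0$ holds for all $m \in A$, hence for all $m \in A \ot_B A$. Thus $ba \ot s = 0$ for every $a \in A$. The map
$$A \ot_B A \longrightarrow (A/AB^+) \ot_k A, \qquad x \ot y \longmapsto \overline{x_{(1)}} \ot x_{(2)}y,$$
is well defined, because $B$ is a subcoalgebra and $\overline{xc} = \eps(c)\overline{x}$ for $c \in B$. It sends $ba \ot s$ to $\overline{ba} \ot s$, so $ba \in AB^+$. Hence $B^+A \subseteq AB^+$. Since $S(A) = A$ and $S(B^+) = B^+$, applying $S$ gives the opposite inclusion.
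\end{proof}

\end{document}
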